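\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{ques*}{Question}
\numberwithin{equation}{thm}

\def\m{\mathfrak{m}}
\def\q{\mathfrak{q}}
\def\ol{\overline}
\def\H{\operatorname{H}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\Ker{\operatorname{Ker}}
\def\Im{\operatorname{Im}}
\def\soc{\operatorname{soc}}
\def\rank{\operatorname{rank}}
\def\cx{\operatorname{cx}}
\def\curv{\operatorname{curv}}

\begin{document}
\title[A short proof of the Gheibi--Takahashi theorem]{Totally reflexive modules and Betti numbers:\\ a short proof of the Gheibi--Takahashi theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

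\begin{abstract}
Let $(R,\m,k)$ be a Cohen-Macaulay local ring that is not Gorenstein, and let $M\ne0$ be a totally reflexive module that is killed by $\m^2$ modulo a parameter ideal. Gheibi and Takahashi expressed the Poincar\'e series of $k$ through that of $M$, and compared the latter with the Poincar\'e series of any other totally reflexive module. We give a short proof of their theorem that uses only textbook facts. It also sharpens the comparison to an inequality between individual Betti numbers, with the same constant.
\end{abstract}

\maketitle

\section{Introduction}

Totally reflexive modules go back to the work of Auslander and Bridger \cite{ABr} on G-dimension. Over a non-Gorenstein local ring $(R,\m,k)$, a single such module can control the homological invariants of the ring. Yoshino \cite[Theorem 3.1]{Y} computed the Poincar\'e series of $k$ and the Bass series of $R$ when $R$ contains $k$, satisfies $\m^3=0\ne\m^2$, and has a non-free totally reflexive module. Gerko \cite[Propositions 5.1 and 5.2]{Ger} obtained the same Bass series for Artinian rings, assuming instead that $\m^2$ kills the module. Gheibi and Takahashi \cite[Theorem 1.1]{GT} then proved the following in arbitrary dimension. We write $\nu$ for the minimal number of generators, $\ell$ for length, $(-)^*$ for $\Hom_R(-,R)$, and $\preccurlyeq$ for coefficientwise inequality.

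\begin{thm*}[Gheibi--Takahashi]
Suppose that the local ring $(R,\m,k)$ is Cohen-Macaulay but not Gorenstein, with dimension $d$ and type $r$. Fix a parameter ideal $\q$ and a non-zero totally reflexive module $M$ such that $\m^2M\subseteq\q M$. Then
$$
P^R_k(t)=\frac{P^R_M(t)(1+t)^d}{\nu(M)(1-rt)},
$$
so that $P^R_M(t)/\nu(M)$ is the same for all such $M$. Moreover, every totally reflexive module $N$ satisfies
$$
\frac{P^R_N(t)}{1-rt}\preccurlyeq\frac{C\cdot P^R_M(t)}{1-rt}
\qquad\text{with}\qquad
C=\frac{r\,\ell(N/\q N)-\ell(N^*/\q N^*)}{(r^2-1)\,\nu(M)}.
$$
\end{thm*}

The proof in \cite{GT} starts from Gerko's Bass series, lifts it to dimension $d$, and converts it into the Betti numbers of the canonical module $\omega$. The required vanishing of Tor is drawn from Golod's change of rings theorem for G-dimension and from the description of finite G-dimension by the Auslander class. The inequality is then deduced from the formula for $P^R_k(t)$, by a reduction to dimension zero and an induction on length. This suggests a question.

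\begin{ques*}
Can both assertions be read directly from a free resolution of $\omega$?
\end{ques*}

We show that they can, using none of the results or steps just listed. The direct argument also removes the denominators from the inequality.

\begin{thm}\label{main}
Let $R$, $d$, $r$, $\q$ and $M$ be as in the preceding theorem.
\begin{enumerate}[\rm(1)]
\item
There is an equality
$$
P^R_k(t)=\frac{P^R_M(t)(1+t)^d}{\nu(M)(1-rt)}.
$$
Consequently, $P^R_M(t)/\nu(M)$ does not depend on the choice of $M$.
\item
If $N$ is a totally reflexive $R$-module, then for all $i\ge0$
$$
\beta^R_i(N)\le C\cdot\beta^R_i(M)
\qquad\text{with}\qquad
C=\frac{r\,\ell(N/\q N)-\ell(N^*/\q N^*)}{(r^2-1)\,\nu(M)}.
$$
\end{enumerate}
\end{thm}

Assertion (2) says that $P^R_N(t)\preccurlyeq C\cdot P^R_M(t)$. Multiplying by $\sum_{i\ge0}r^it^i$ gives the inequality of Gheibi and Takahashi, so Theorem \ref{main} contains their theorem in full. It also shows that $M$ has the largest complexity and curvature among modules of finite G-dimension; see Corollary \ref{cx}.

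The proof has two steps. A single chain of inclusions, \eqref{chain}, applied to $M$ and to $M^*$, supplies all the numerical information, and (1) becomes a count of ranks. Then (2) follows, without using (1), by computing the homology of one complex in two ways.

Several ingredients come from earlier work. We keep the idea of \cite{GT} of tensoring with the first syzygy of $\omega$, as well as their formula for the length of that tensor product. Over Artinian rings, Huneke, \c{S}ega and Vraciu \cite[Lemmas 1.4 and 1.8, Remark 2.3]{HSV} had already shown that vanishing of Tor against a module killed by $\m^2$ identifies its socle, produces $k$-vector spaces and geometric Betti sequences, and leads to a formula for $P^R_k(t)$. The chain \eqref{chain} condenses these observations. The values of $\ell(M/\q M)$ and of the Betti numbers of $\omega$, which we reprove along the way, are Gerko's when $d=0$. What is added here is the direct route and the argument for (2). For other comparisons of growth involving modules of minimal multiplicity, see Dey, Ghosh and Saha \cite{DGS}.

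\section{Preliminaries}

From now on $(R,\m,k)$ is a Cohen-Macaulay non-Gorenstein local ring of dimension $d$ and type $r$, and $\q=(x_1,\dots,x_d)$ is a parameter ideal. Completion preserves the hypotheses of Theorem \ref{main} and every number occurring in it, so we take $R$ to be complete. Modules are finitely generated, except for the injective hull $E$ of $k$, and tensor products are over $R$. For a module $X$ we put $\ol X=X/\q X$ and $\soc X=(0:_X\m)$. Its \emph{Betti numbers} $\beta^R_i(X)$ are the ranks in a minimal free resolution $G^X$ of $X$, and its \emph{Poincar\'e series} is $P^R_X(t)=\sum_{i\ge0}\beta^R_i(X)t^i$.

\begin{dfn}
A module $N$ is \emph{totally reflexive} if it is reflexive and $\Ext^i_R(N\oplus N^*,R)=0$ for every $i>0$.
\end{dfn}

In this case $N^*$ is totally reflexive too. Dualizing a free resolution of $N^*$ exhibits $N$ as a $d$-th syzygy, so $N$ is maximal Cohen-Macaulay or zero.

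Our complexes live in non-negative degrees. We say that a complex $X$ \emph{resolves} a module $L$ if $\H_0(X)\cong L$ and $\H_i(X)=0$ for $i>0$, and that $X$ is \emph{minimal} if $\partial X\subseteq\m X$.

\begin{rem}\label{facts}
Besides Matlis duality, the proof uses the following standard facts; see \cite[Sections 1.2, 1.6, 3.2 and 3.3]{BH} for (2) and (3).
\begin{enumerate}[(1)]
\item
If $X$ resolves $L$ and $Y$ is a complex of free modules, then $\H_i(X\otimes Y)\cong\H_i(L\otimes Y)$ for all $i$. A tensor product of minimal complexes is minimal.
\item
The Koszul complex $K$ on $x_1,\dots,x_d$ is minimal, and $\rank K_i=\binom di$. If $X$ is maximal Cohen-Macaulay, then $x_1,\dots,x_d$ is $X$-regular. Hence $X\otimes K$ resolves $\ol X$, and by (1) so does $G^X\otimes K$.
\item
The ring $R$ has a canonical module $\omega$. It is maximal Cohen-Macaulay, and
$$
\nu(\omega)=r,\qquad \Hom_R(\ol\omega,E)\cong\ol R,\qquad \soc\ol R\cong k^r.
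$$
As $R$ is not Gorenstein, $r\ge2$ and $\omega$ is not free.
\end{enumerate}
\end{rem}

Set $F=G^\omega$ and $f_i=\rank F_i$, so that $f_0=r$ and $f_1>0$. Let $F'$ be the complex $\cdots\to F_2\to F_1\to0$ with $F_1$ in degree zero. For a module $N$, put
$$
L_N=\Im\bigl(\ol N\otimes F_1\to\ol N\otimes F_0\bigr).
$$

\begin{lem}\label{dual}
Every totally reflexive module $N$ has the following properties.
\begin{enumerate}[\rm(1)]
\item
$\ol{N^*}\cong\Hom_R(N,\ol R)$ and $\soc\ol N\cong k^{r\nu(N^*)}$.
\item
$\ol N\otimes F$ is exact in positive degrees, and $\ell(L_N)=r\,\ell(\ol N)-\ell(\ol{N^*})$.
\item
$G^N\otimes K\otimes F'$ is a minimal free resolution of $L_N$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $R_j=R/(x_1,\dots,x_j)$, and apply $\Hom_R(N,-)$ to the exact sequences $0\to R_{j-1}\xrightarrow{x_j}R_{j-1}\to R_j\to0$ for $j=1,\dots,d$ in turn. Since $\Ext^{>0}_R(N,R)=0$, we get
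\begin{equation}\label{ext}
\Hom_R(N,\ol R)\cong\ol{N^*}\qquad\text{and}\qquad\Ext^{>0}_R(N,\ol R)=0.
\end{equation}
For $N^*$ in place of $N$ this gives $\ol N\cong\Hom_R(N^*,\ol R)$, whose socle is $\Hom_R(N^*,\soc\ol R)\cong k^{r\nu(N^*)}$.

(2) The complexes $G^N\otimes K$ and $K\otimes F$ resolve $\ol N$ and $\ol\omega$, respectively. Therefore
$$
\H_i(\ol N\otimes F)\cong\H_i(G^N\otimes K\otimes F)\cong\H_i(G^N\otimes\ol\omega).
$$
As $\Hom_R(G^N\otimes\ol\omega,E)\cong\Hom_R(G^N,\ol R)$, the Matlis dual of this module is $\Ext^i_R(N,\ol R)$. By \eqref{ext} it is zero for $i>0$ and has length $\ell(\ol{N^*})$ for $i=0$. The length formula follows because $\H_0(\ol N\otimes F)=\ol N^{\,r}/L_N$.

(3) By (2), the complex $\ol N\otimes F'$ resolves $L_N$. Now apply Remark \ref{facts}(1) with $X=G^N\otimes K$ and $Y=F'$.
\end{proof}

\section{Betti numbers of totally reflexive modules}

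In this section $M\ne0$ is a totally reflexive module with $\m^2\ol M=0$. The assumption on $\m^2$ enters only through the next lemma.

\begin{lem}\label{key}
One has $L_M\cong k^{(r^2-1)\nu(M)}$, and $f_i=(r^2-1)r^{i-1}$ for all $i\ge1$.
\end{lem}

\begin{proof}
Put $b=\nu(M)$ and $c=\nu(M^*)$; both are positive. Let $\partial$ be the differential of $\ol M\otimes F$. Since $F$ is minimal and $\m^2\ol M=0$, for each $i\ge1$ we have
\begin{equation}\label{chain}
\Im\partial_{i+1}\ \subseteq\ (\m\ol M)^{f_i}\ \subseteq\ (\soc\ol M)^{f_i}\ \subseteq\ \Ker\partial_i .
\end{equation}
The two ends coincide by Lemma \ref{dual}(2), so all four modules are equal. As $f_1>0$, Lemma \ref{dual}(1) gives $\m\ol M=\soc\ol M\cong k^{rc}$. Thus for $i\ge1$
$$
\Im\partial_i\cong(\ol M/\m\ol M)^{f_i}\cong k^{bf_i}
\qquad\text{and}\qquad
\Im\partial_{i+1}\cong k^{rcf_i}.
$$
It follows that
$$
L_M\cong k^{bf_1},\qquad bf_{i+1}=rcf_i\ \ (i\ge1),\qquad \ell(\ol M)=b+rc.
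$$

The module $\ol{M^*}\cong\Hom_R(M,\ol R)=\Hom_R(\ol M,\ol R)$ is also killed by $\m^2$. So the same formulas hold for $M^*$, with $b$ and $c$ exchanged. Then $rc/b=f_2/f_1=rb/c$, which forces $b=c$. Hence $f_{i+1}=rf_i$ for $i\ge1$, and $\ell(\ol M)=\ell(\ol{M^*})=(r+1)b$. Finally, Lemma \ref{dual}(2) yields $bf_1=\ell(L_M)=(r^2-1)b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) By Lemmas \ref{dual}(3) and \ref{key}, the complex $G^M\otimes K\otimes F'$ is a minimal free resolution of $k^{(r^2-1)\nu(M)}$. Counting ranks, we obtain
$$
(r^2-1)\,\nu(M)\,P^R_k(t)=P^R_M(t)\cdot(1+t)^d\cdot\frac{r^2-1}{1-rt}.
$$
This is the asserted formula, and it expresses $P^R_M(t)/\nu(M)$ in terms of $R$ alone.

(2) Apply Lemma \ref{dual}(3) and Remark \ref{facts}(1), first to $M$ and then to $N$:
$$
\H_i(L_M\otimes G^N)\ \cong\ \H_i(G^M\otimes K\otimes F'\otimes G^N)\ \cong\ \H_i(G^M\otimes L_N).
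$$
Since $\m L_M=0$ and $G^N$ is minimal, the module on the left is $L_M^{\beta^R_i(N)}$. The module on the right is a subquotient of $L_N^{\beta^R_i(M)}$. Hence
$$
\ell(L_M)\,\beta^R_i(N)\le\ell(L_N)\,\beta^R_i(M),
$$
and $\ell(L_N)/\ell(L_M)=C$ by Lemmas \ref{dual}(2) and \ref{key}.
\end{proof}

We close with a consequence of the sharper inequality. The \emph{complexity} $\cx_R(X)$ is the infimum of the integers $e\ge0$ with $\beta^R_i(X)=O(i^{e-1})$, and the \emph{curvature} is $\curv_R(X)=\limsup_i\beta^R_i(X)^{1/i}$. A module has \emph{finite G-dimension} when one of its syzygies is totally reflexive.

\begin{cor}\label{cx}
If $X$ has finite G-dimension, then $\cx_R(X)\le\cx_R(M)$ and $\curv_R(X)\le\curv_R(M)$.
\end{cor}

\begin{proof}
Neither invariant changes on passing to a syzygy. So we may assume that $X$ is totally reflexive, and then Theorem \ref{main}(2) applies.
\end{proof}

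\begin{rem}
Corollary \ref{cx} is not a formal consequence of the inequality with denominators, because the factor $1/(1-rt)$ can hide exponential growth. For instance, when $r\ge3$ we have $\sum_{j\ge0}(2/r)^j\le3$, and therefore
$$
\frac{1}{(1-2t)(1-rt)}\preccurlyeq\frac{3}{1-rt}.
$$
\end{rem}

\end{document}
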